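\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Ec}{\mathfrak{E}_c}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lt}{\rightsquigarrow}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}[thm]

\begin{document}

\title{Dendroids and fans with few orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the arc is the only dendroid of homogeneity degree $2$, and that no fan has homogeneity degree $4$. In contrast, we construct continuum many fans of homogeneity degree $3$ that are not smooth. While the smooth fans of degree $3$ form a short list, our examples cannot be classified by countable structures, even though each of them has complete Erd\H{o}s space as its set of endpoints.
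\end{abstract}

\maketitle

\section{Introduction}

The group $\Hom(X)$ of autohomeomorphisms of a continuum $X$ splits $X$ into orbits, and the number of orbits is the \emph{homogeneity degree} of $X$. Continua of degree $n$ are also called $\frac1n$-homogeneous. A dendroid is never homogeneous, because some of its points are endpoints and others are not. So the basic problem for this class is to find the dendroids whose degree is as small as possible.

Much is known in two subclasses. Among dendrites only the arc has degree $2$ (see \cite{npp}), and those of degree $3$ were determined in \cite{a-pj}. Acosta, Hoehn and Pacheco Ju\'arez \cite{a-h-pj} began the study of general dendroids of small degree. They gave the countable list of all smooth fans of degree $3$, which includes the Cantor fan and the Lelek fan, and showed that no smooth fan has degree $4$. Later, Brian and Gril Rogina \cite{b-gr} found smooth fans of each finite degree $n\geq5$. At the other end of the scale, Hern\'andez-Guti\'errez and Hoehn \cite{hg-h} built smooth fans of degree $\mathfrak c$ in which every endpoint is an orbit by itself.

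For arbitrary fans, a count of orbits gives the following.

\begin{obs}\label{obs:count}
Every fan has homogeneity degree at least $3$. If its degree is at most $4$, then its endpoints form a single orbit.
\end{obs}

\begin{proof}
The vertex, the endpoints and the remaining points form three invariant sets. If two endpoints lie in different orbits, then so do interior points of their legs, and there are at least five orbits.
\end{proof}

The work described above leaves three problems which, to our knowledge, have remained open. Is there a dendroid of degree $2$ besides the arc? Is every fan of degree $3$ smooth, so that the list in \cite{a-h-pj} is complete? Is there a fan of degree $4$? In this paper we solve all three.

In Section \ref{sec:two} we prove that \emph{the arc is the only dendroid of degree $2$} (Theorem \ref{thm:two}).

In Sections \ref{sec:three} and \ref{sec:wild} we show that the list of fans of degree $3$ is far from complete. There are continuum many non-smooth ones, and in fact \emph{fans of degree $3$ are not classifiable by countable structures} (Theorem \ref{thm:wild}). For comparison, the class of all dendrites does admit such a classification \cite{cdm}. The endpoint set of each example is homeomorphic to complete Erd\H{o}s space $\Ec$. Among smooth fans this property characterizes the Lelek fan \cite{hg-h}.

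In Section \ref{sec:four} we prove that \emph{no fan has degree $4$} (Corollary \ref{coro:four}). The reason is that in a non-smooth fan with at most four orbits, the homeomorphisms that preserve a leg act on its interior exactly as the translations of the real line (Theorem \ref{thm:translations}). Together with \cite{b-gr}, this determines the finite homogeneity degrees of fans: they are $3,5,6,7,\ldots$

\section{Preliminaries}

Spaces are separable and metrizable. We write $\omega=\{0,1,2,\ldots\}$ and denote the Cantor set by $C$. For compact $X$, the group $\Hom(X)$ carries the uniform metric, and the non-empty closed subsets of $X$ carry the Hausdorff metric.

\subsection{Dendroids and fans}

A \emph{dendroid} is a non-degenerate arcwise connected continuum in which any two subcontinua have connected intersection. Two points $x,y$ of a dendroid $X$ are joined by a unique arc $xy$, where $xx=\{x\}$, and every subcontinuum containing $x$ and $y$ contains $xy$. Every arc in $X$ lies in a maximal arc \cite{borsuk}.

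The \emph{branches} at $x$ are the arc components of $X\smallsetminus\{x\}$. Thus $y$ and $z$ lie in the same branch at $x$ exactly when $x\notin yz$. We call $x$ an \emph{endpoint}, an \emph{ordinary point} or a \emph{ramification point} according as there are one, two, or at least three branches at $x$. The set of endpoints is $E(X)$. It contains the ends of every maximal arc.

\begin{lemma}\label{lemma:lsc}
If $x_n\to x$ and $y_n\to y$ in a dendroid, then every $z\in xy$ is the limit of a sequence of points $z_n\in x_ny_n$.
\end{lemma}

\begin{proof}
The limit of any convergent subsequence of the arcs $x_ny_n$ is a continuum containing $x$ and $y$, and hence $z$.
\end{proof}

A \emph{fan} is a dendroid with exactly one ramification point $p$, its \emph{vertex}. In particular, we do not count the arc as a fan. A fan is the union of its \emph{legs} $pe$, $e\in E(X)$. For $x\neq p$, let $L(x)$ be the leg containing $x$ and let $e(x)$ be its endpoint. We write $x\leq y$ if $x\in py$. The fan is \emph{smooth} if the map $x\mapsto px$ is continuous. Equivalently, it embeds in the Cantor fan \cite{charatonik-fans,eberhart}.

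\subsection{Category and group actions}

We will use four classical results.

\begin{itemize}
\item \emph{Fort's theorem} \cite{fort}. An upper or lower semi-continuous map from a Polish space to the non-empty closed subsets of a compact metric space is continuous at each point of a comeager set.

\item \emph{The Effros theorem} \cite{effros,vm}. Let $X$ be compact and let $M$ be a non-meager orbit of $\Hom(X)$. For $x\in M$ and $\varepsilon>0$, the points $h(x)$ with $h$ within $\varepsilon$ of the identity form a neighborhood of $x$ in $M$. So if $x_n\to x$ in $M$, there are $h_n\to\id$ with $h_n(x)=x_n$.

\item \emph{H\"older's theorem} (see \cite[Section 2.2.4]{navas}). A group of increasing homeomorphisms of $\mathbb R$ that acts freely, with all orbits dense, is topologically conjugate to a group of translations.

\item \emph{Hjorth's theorem}, for the turbulent action of $\ell^1$ on $\mathbb R^\omega$ \cite[Chapter 3]{hjorth}. Suppose a Borel map assigns a countable structure to each point of $\mathbb R^\omega$, and points whose difference is in $\ell^1$ receive isomorphic structures. Then all points of some comeager set receive isomorphic structures.
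\end{itemize}

\section{Dendroids of homogeneity degree 2}\label{sec:two}

We imitate the centroid of a finite tree, measuring the size of a branch by Baire category. A related notion of center for dendroids was studied by Minc \cite{minc}.

By Lemma \ref{lemma:lsc}, for any $x,y$ and $\varepsilon>0$ the set of all $z$ such that $yz$ meets the open $\varepsilon$-ball about $x$ is open. Hence $\{z\colon x\in yz\}$ is a $G_\delta$ set, and every branch is an $F_\sigma$ set.

\begin{defi}
A point $x$ of a dendroid $X$ is \emph{central} if no branch at $x$ is comeager in $X$.
\end{defi}

\begin{prop}\label{prop:central}
Every dendroid has a central point.
\end{prop}

\begin{proof}
Fix any $p\in X$, and let $U_x=\{z\colon x\in pz\}$. For $x\neq p$, the complement of $U_x$ is the branch at $x$ containing $p$. Let $I$ be the set of all $x$ such that $U_x$ is comeager; note that $p\in I$.

Intersecting the sets $U_x$ over a countable dense subset of $I$, we obtain a comeager set $G$ such that $\overline I\subseteq pz$ for all $z\in G$. Thus $I$ is closed and lies in an arc starting at $p$. Let $y$ be its last point.

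Suppose $y$ is not central, and let $W$ be a comeager branch at $y$. Choose $z\in W\cap U_y$ and points $y_n\in yz\smallsetminus\{y\}$ converging to $y$. For each $z'\in W$ the arcs $yz$ and $yz'$ share an initial subarc. So for large $n$ we have $y_n\in yz'\smallsetminus py\subseteq pz'$. This shows that $W\subseteq\bigcup_nU_{y_n}$, and therefore some $U_{y_n}$ is non-meager. It is not comeager, since $y_n\notin I$. Every branch at $y_n$ is either contained in $U_{y_n}$ or equal to its complement, so $y_n$ is central.
\end{proof}

\begin{thm}\label{thm:two}
The arc is the only dendroid of homogeneity degree $2$.
\end{thm}

\begin{proof}
Let $X$ be a dendroid of degree $2$. Its orbits are $E(X)$ and $X\smallsetminus E(X)$. The set of central points is non-empty and invariant, and it contains no endpoint. Hence every point of $X\smallsetminus E(X)$ is central.

Let $W$ be a branch at a point $x$, and choose $y\in W\smallsetminus E(X)$. The set $X\smallsetminus W$ lies in a single branch at $y$, so it is not comeager. Thus $W$ is a non-meager $F_\sigma$ set, and it has non-empty interior.

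Fix a countable dense subset of $X$. If $x$ is a ramification point, this set contains points $a,b,c$ in three different branches at $x$, and then $ab\cap bc\cap ca=\{x\}$. So there are only countably many ramification points. Since $X\smallsetminus E(X)$ is an uncountable orbit, there are none. Therefore any maximal arc is all of $X$.
\end{proof}

\section{Fans of homogeneity degree 3}\label{sec:three}

The Lelek fan can be built by a sequence of choices, where the $n$-th choice shortens a leg by an amount $a_n$ and the leg survives when $\sum_n a_n<\infty$. This is a form of its well-known connection with Erd\H{o}s spaces \cite{k-o-t,DvM}. We modify this description by also bending the tip of the leg, at the scale $a_n$. A leg will be parametrized by $[0,\infty]$, with the endpoint at $0$ and the vertex at $\infty$.

Let $\rho(s,t)=|\log(s/t)|$ for $s,t\in(0,\infty)$.

\begin{defi}
A \emph{profile} is a continuous map $u\colon[0,\infty]\to[2,\infty]$ such that:
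\begin{enumerate}[label=(\roman*)]
\item $u(s)=s+1$ for $s\geq1$, and $u(s)\leq6$ for $s\leq1$; and
\item $\rho(u(s),u(t))\leq\frac12\rho(s,t)$ for $s,t\in(0,1]$.
\end{enumerate}
For $0<a<\infty$ put $u^a(s)=a\,u(s/a)$. Let $u^0$ be the identity and let $u^\infty$ be constantly $\infty$.
\end{defi}

From (i) we get
\begin{equation}\label{eq:shift}
s+a\leq u^a(s)\leq s+6a,
\end{equation}
so $\la a,s\ra\mapsto u^a(s)$ is continuous on $[0,\infty]^2$. Moreover, for $0\leq a<\infty$ and $0<s,t\leq T<\infty$,
\begin{equation}\label{eq:contract}
\rho(u^a(s),u^a(t))\leq\max\Big\{\frac12,\frac{T}{T+a}\Big\}\,\rho(s,t).
\end{equation}
In particular $u^a$ does not increase $\rho$. It follows that for $a,a',s\in(0,\infty)$,
\begin{equation}\label{eq:scale}
\rho(u^a(s),u^{a'}(s))\leq2\rho(a,a').
\end{equation}

Consider the compact spaces
\[
A_n=\{0,\infty\}\cup\{\exp(j2^{-n})\colon j\in\mathbb Z\},\qquad B_n=A_n\times C,\qquad B=\prod_{n\in\omega}B_n .
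\]
Each $B_n$ is a Cantor set, and so is $B$. For $b\in B$, let $a_n=a_n(b)$ be the first coordinate of $b_n$, and let $\tau_n=\tau_n(b)=\sum_{k\geq n}a_k$. Put $D=\{b\in B\colon\tau_0(b)<\infty\}$.

Now fix a sequence of profiles $u_0,u_1,\ldots$. A \emph{thread} over $b\in B$ is a sequence $\la s_n\ra\in[0,\infty]^\omega$ such that
\[
s_n=u_n^{a_n}(s_{n+1})\quad\text{for all }n\in\omega .
\]
The pairs consisting of a point of $B$ and a thread over it form a compact subset of $B\times[0,\infty]^\omega$. Let $X$ be obtained from this set by collapsing all pairs with $s_0=\infty$ to one point $p$.

By \eqref{eq:shift}, a thread with $s_0<\infty$ lies over a point of $D$ and decreases to a limit $s$, where
\begin{equation}\label{eq:bounds}
s+\tau_n\leq s_n\leq s+6\tau_n\quad\text{for all }n\in\omega.
\end{equation}

\begin{lemma}\label{lemma:threads}
For $b\in D$, the map sending a thread over $b$ to its limit is a homeomorphism from the space of these threads onto $[0,\infty]$.
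\end{lemma}

\begin{proof}
The only thread over $b$ with $s_0=\infty$ is constant. The map is continuous by \eqref{eq:bounds}. Given $s<\infty$ and $N\in\omega$, put $s_n=s+\tau_n$ for $n\geq N$ and define the earlier terms by the thread equation. These sequences satisfy \eqref{eq:bounds}, so any cluster point of them as $N\to\infty$ is a thread with limit $s$.

It remains to show that two threads $\la s_n\ra$ and $\la t_n\ra$ with the same finite limit $s$ coincide. If $s>0$, then $\rho(s_n,t_n)$ is non-decreasing in $n$ and tends to $0$, so it is always $0$. If $s=0$ and some $\tau_n$ is $0$, both threads are eventually $0$ and hence equal. In the remaining case $0<\tau_n\leq s_n,t_n\leq6\tau_n$ for all $n$. Then $\rho(s_n,t_n)\leq\log6$, and \eqref{eq:contract} with $T=6\tau_{n+1}$ gives
\[
\rho(s_n,t_n)\leq\Big(1-\frac{a_n}{6\tau_n}\Big)\rho(s_{n+1},t_{n+1}).
\]
The series $\sum_na_n/\tau_n$ diverges, because each of its tails is at least $1$. Iterating the inequality, we get $\rho(s_n,t_n)=0$ for all $n$.
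\end{proof}

We may therefore identify $X\smallsetminus\{p\}$, as a set, with $D\times[0,\infty)$. Let $\pi_n(b,s)$ be the $n$-th term of the thread over $b$ with limit $s$. The topology of $X\smallsetminus\{p\}$ is generated by the projection to $B$ and the functions $\pi_n$. A sequence tends to $p$ exactly when $\pi_0$ tends to $\infty$ along it.

\begin{lemma}\label{lemma:convergence}
A sequence $x_i=\la b^i,s^i\ra$ converges to $\la b,s\ra$ if and only if $b^i\to b$ and $\lim_n\limsup_i|\pi_n(x_i)-s|=0$.
\end{lemma}

\begin{proof}
Necessity holds because $\pi_n(b,s)\to s$. Conversely, the conditions and \eqref{eq:shift} imply that $\pi_0(x_i)$ is bounded. So every cluster point of the sequence has the form $\la b,s'\ra$ with $\pi_n(b,s')\to s$, and then $s'=s$.
\end{proof}

\begin{prop}\label{prop:fan}
$X$ is a fan with vertex $p$ and legs $L_b=(\{b\}\times[0,\infty))\cup\{p\}$, $b\in D$. Moreover, $E(X)$ is homeomorphic to $\Ec$.
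\end{prop}

\begin{proof}
Each $L_b$ is an arc from $p$ to $\la b,0\ra$ by Lemma \ref{lemma:threads}. Since $B$ is totally disconnected, every connected subset of $X\smallsetminus\{p\}$ lies in one of these arcs. Suppose a subcontinuum $Z$ contains $p$ and a point $x\in L_b\smallsetminus\{p\}$. By boundary bumping \cite[Chapter V]{nadler}, $p$ is in the closure of the component of $x$ in $Z\smallsetminus\{p\}$. Hence $Z$ contains the subarc of $L_b$ from $p$ to $x$. Thus every subcontinuum is either contained in one $L_b$ or is a union of initial subarcs of them. The intersection of two such sets is connected, and the first assertion follows.

By Lemma \ref{lemma:convergence} and \eqref{eq:bounds}, $\la b^i,0\ra\to\la b,0\ra$ if and only if $b^i\to b$ and $\tau_0(b^i)\to\tau_0(b)$. So $E(X)$ is homeomorphic to the graph over $D$ of the upper semi-continuous function $\varphi=\exp(-\tau_0)$. This graph is the endpoint set of the smooth fan $\{\la b,t\ra\colon0\leq t\leq\varphi(b)\}/(B\times\{0\})$. It is dense in that fan, because by changing one late coordinate of $b$ we can increase $\tau_0(b)$ by approximately any given amount. Hence that fan is the Lelek fan \cite{charatonik-lelek}, whose endpoint set is homeomorphic to $\Ec$ \cite{k-o-t}.
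\end{proof}

In the next two lemmas, $X'$ and $\pi_n'$ are obtained in the same way from a second sequence of profiles $u_0',u_1',\ldots$.

\begin{lemma}\label{lemma:transfer}
Let $\theta\in\Hom(B)$ satisfy $\theta[D]=D$, let $\lambda>0$, and define $h\colon X\to X'$ by $h(p)=p$ and $h(b,s)=\la\theta(b),\lambda s\ra$. Suppose there are real numbers $\varepsilon_n\to0$ such that
\[
\exp(-\varepsilon_n)\lambda\pi_n(x)-\varepsilon_n\leq\pi_n'(h(x))\leq\exp(\varepsilon_n)\lambda\pi_n(x)+\varepsilon_n
\]
for all $n\in\omega$ and $x\neq p$. Then $h$ is a homeomorphism.
\end{lemma}

\begin{proof}
The map is a bijection between compact spaces. It is continuous at $p$ by the inequality for $n=0$, and elsewhere by Lemma \ref{lemma:convergence}.
\end{proof}

Fix a point $o\in D$ with $a_n(o)=0$ for all $n$.

\begin{lemma}\label{lemma:scaling}
Suppose the numbers $\delta_n=\sup_{s\leq1}\rho(u_n(s),u_n'(s))$ are summable. Then for each $\lambda>0$ there is a homeomorphism $h\colon X\to X'$ with $h(o,s)=\la o,\lambda s\ra$ for all $s$.
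\end{lemma}

\begin{proof}
Choose $\lambda_n\in A_n\smallsetminus\{0,\infty\}$ with $\rho(\lambda_n,\lambda)\leq2^{-n}$. Let $\theta\in\Hom(B)$ multiply each $a_n$ by $\lambda_n$ and keep the coordinates in $C$. Then $\theta[D]=D$ and $\theta(o)=o$.

Let $b\in D$ and $s>0$, and put $s_n=\pi_n(b,s)$ and $t_n=\pi_n'(\theta(b),\lambda s)$. Then
\[
\lambda s_n=u_n^{\lambda a_n}(\lambda s_{n+1})\quad\text{and}\quad t_n=(u_n')^{\lambda_na_n}(t_{n+1}).
\]
By \eqref{eq:contract} and \eqref{eq:scale}, $\rho(\lambda s_n,t_n)\leq\delta_n+2^{1-n}+\rho(\lambda s_{n+1},t_{n+1})$. Both sequences tend to $\lambda s$, so $\rho(\lambda s_n,t_n)\leq\varepsilon_n$, where $\varepsilon_n=\sum_{k\geq n}(\delta_k+2^{1-k})$. This gives the inequalities of Lemma \ref{lemma:transfer} for $s>0$. They extend to $s=0$ by continuity along each leg.
\end{proof}

\begin{thm}\label{thm:three}
For every sequence of profiles, the fan $X$ has homogeneity degree $3$.
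\end{thm}

\begin{proof}
By Lemma \ref{lemma:scaling} with $X'=X$, all ordinary points of $L_o$ lie in one orbit. So it suffices, given $b\in D$, to find $h\in\Hom(X)$ with $h[L_o]=L_b$.

Let $\alpha_n=\max\{a_n(b),\exp(-n)\}$ and $S_n=(A_n\cap[0,\alpha_n])\times C$. Then $\sum_n\alpha_n<\infty$, and $S_n$ is a clopen Cantor subset of $B_n$ that contains $o_n$ and $b_n$. Choose $\theta_n\in\Hom(S_n)$ with $\theta_n(o_n)=b_n$. For $d\in B$, let $m(d)$ be the least $m$ such that $d_m\notin S_m$, or $\infty$ if there is none. Define
\[
\theta(d)_n=\begin{cases}\theta_n(d_n)&\text{if }n<m(d),\\ d_n&\text{if }n\geq m(d).\end{cases}
\]
This map is continuous and preserves $m(d)$, and its inverse has the same form. Also $\theta[D]=D$ and $\theta(o)=b$.

Let $d\in D$, $s<\infty$ and $m=m(d)$. If $n\geq m$, then $\pi_n(\theta(d),s)=\pi_n(d,s)$, because $d$ and $\theta(d)$ agree from $n$ on. If $n<m$, then by \eqref{eq:shift} both numbers lie in $[t,t+6\sum_{k\geq n}\alpha_k]$, where $t=\pi_m(d,s)$ if $m<\infty$ and $t=s$ otherwise. Thus Lemma \ref{lemma:transfer} applies with $\lambda=1$.
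\end{proof}

\section{Non-classification of fans of homogeneity degree 3}\label{sec:wild}

Turbulence has been applied to other classes of compacta by storing a real sequence, up to errors that tend to zero, in labelled pieces of the space \cite{hjorth,k-v}. Here no leg can carry a label, since all legs are alike. We use instead the number of times that one leg oscillates along another.

Given $\xi\in[5,6]^\omega$, define $u_n$ on $(0,1]$ as follows. At the points $s=\exp(-j(n+3))$, $j=0,1,2,\ldots$, it takes in turn the values
\[
2,\ 2,\ \underbrace{3,2,\ 3,2,\ \ldots,\ 3,2}_{n+1\text{ pairs}},\ \xi_n,\ \xi_n,\ \xi_n,\ \ldots
\]
Between these points, $\log u_n$ is an affine function of $\log s$. Put $u_n(0)=\xi_n$, and $u_n(s)=s+1$ for $s\geq1$. On $(0,1]$ the Lipschitz constant of $u_n$ for $\rho$ is at most $(\log3)/(n+3)$, so $u_n$ is a profile. Let $X_\xi$ be the resulting fan.

We first show that along a leg close to $L_o$, the oscillations of at most one profile are visible.

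\begin{lemma}\label{lemma:normal}
In $X_\xi$, for all $b\in D$ and $m\in\omega$ there is a function $\beta$ such that
\[
|\pi_0(b,s)-\beta(s)|\leq6\sum_{n<m}a_n(b)+\frac{17\,\tau_0(b)}{m+3}\quad\text{for all }s\in[0,\infty),
\]
and which is either non-decreasing or of the form
\begin{equation}\label{eq:model}
\beta(s)=q+\max\{c,u_k^a(s+\tau)\},\qquad k\in\omega,\quad a>0,\quad q,c,\tau\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Write $s_n=\pi_n(b,s)$. Since $|s_0-s_m|\leq6\sum_{n<m}a_n$, it is enough to approximate $s_m$. Call $k$ \emph{deep} if $\tau_{k+1}<\exp(-k-3)a_k$. Recall that $s_{k+1}\geq\tau_{k+1}$ and that $u_k=2$ on $[\exp(-k-3),1]$. So if $k$ is not deep, then for all $s$,
\[
s_k=a_k+\max\{a_k,s_{k+1}\}.
\]
If no $k\geq m$ is deep, then $s_m$ is a non-decreasing function of each later $s_n$, and hence of $s$. In this case take $\beta(s)=s_m$.

Otherwise let $k\geq m$ be the least deep index. Composing the formulas above, we obtain constants $q,c\geq0$ with $s_m=q+\max\{c,s_k\}$. Define $\beta$ by \eqref{eq:model} with $a=a_k$ and $\tau=\tau_{k+1}$. By \eqref{eq:bounds}, the interval $[s+\tau,s_{k+1}]$ has length at most $5\tau$ and, unless it is $\{0\}$, $\rho$-length at most $\log6$. On its part above $a$, the map $u_k^a$ varies by at most $5\tau\leq5a/(k+3)$. On its part below $a$, the map is bounded by $6a$, so it varies by at most $6a(\log3)(\log6)/(k+3)\leq12a/(k+3)$. Therefore $|s_m-\beta(s)|\leq17\tau_0/(m+3)$.
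\end{proof}

Let $o^n\in D$ be obtained from $o$ by changing $a_n$ to $1$. The points $\la o^n,s\ra$ and $\la o,u_n(s)\ra$ of $X_\xi$ have the same first $n$ coordinates, both in $B$ and in their threads. Hence
\begin{equation}\label{eq:follow}
\operatorname{dist}\big(\la o^n,s\ra,\la o,u_n(s)\ra\big)\to0\quad\text{as }n\to\infty\text{, uniformly in }s.
\end{equation}
In particular, a subsequence of the endpoints $\la o^n,0\ra$ converges to a point $\la o,t\ra$ with $t\geq5$, while $\la o^n,1\ra\to\la o,2\ra$. So $X_\xi$ is not smooth.

\begin{prop}\label{prop:invariant}
If $X_\xi$ and $X_\zeta$ are homeomorphic, then there is an increasing homeomorphism $f$ of $[0,\infty]$ such that $\zeta_n-f(\xi_n)\to0$.
\end{prop}

\begin{proof}
Let $h\colon X_\xi\to X_\zeta$ be a homeomorphism. By Theorem \ref{thm:three} we may assume that $h(o,3)=\la o,3\ra$. Then $h(o,s)=\la o,f(s)\ra$ for an increasing homeomorphism $f$ with $f(3)=3$. Similarly, $h(o^n,s)=\la b^n,f_n(s)\ra$ for some $b^n\in D$ and increasing homeomorphisms $f_n$.

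Since $h(o^n,1)\to\la o,f(2)\ra$, we have $b^n\to o$, and the numbers $\tau_0(b^n)$ are bounded. Apply Lemma \ref{lemma:normal} in $X_\zeta$ to $b^n$, letting $m$ tend to infinity slowly with $n$. We obtain functions $\beta_n$ whose uniform distance from $\pi_0(b^n,\cdot)$ tends to $0$. Put $\gamma_n=\beta_n\circ f_n$, and let $u_n$ denote the profiles of $X_\xi$. By \eqref{eq:follow} and the uniform continuity of $\min\{\pi_0\circ h,f(7)\}$,
\begin{equation}\label{eq:compare}
\min\{\gamma_n,f(7)\}-\min\{f\circ u_n,f(7)\}\to0\quad\text{uniformly.}
\end{equation}

We compare the two functions as $s$ decreases from $\infty$ to $0$. The function $f\circ u_n$ descends to $f(2)$, goes up to $3$ and back $n+1$ times, and ends with an ascent to $f(\xi_n)\geq f(5)>3$. So for large $n$ the function $\gamma_n$ is not monotone, and $\beta_n$ has the form \eqref{eq:model} for a profile of $X_\zeta$, with parameters depending on $n$. Let
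\[
P=q+\max\{c,2a\},\qquad P'=q+\max\{c,3a\},\qquad P''=q+\max\{c,\zeta_ka\}.
\]
Then $\gamma_n$ follows an initial part of this itinerary: it descends to $P$, goes up to $P'$ and back $k+1$ times, and ascends to $P''$. Each of these moves is monotone.

By \eqref{eq:compare}, $\gamma_n$ turns downward at a value close to $3$ and turns upward at a value close to $f(2)$. Hence $P'\to3$ and $P\to f(2)$ as $n\to\infty$. Also $\gamma_n(0)-f(\xi_n)\to0$. Thus for large $n$ we have $\gamma_n(0)>P'$, which means that $\gamma_n$ stops during the last ascent of its itinerary.

Fix levels $f(2)<l<l'<3$, and count the successive passages of a function from below $l$ to above $l'$. For $f\circ u_n$ the count is $n+2$, whichever levels are chosen. By \eqref{eq:compare}, the count for $\gamma_n$ is also $n+2$ when $n$ is large. According to the itinerary it is $k+2$. Therefore $k=n$.

Finally, $P<P'$ implies $c<3a$, so
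\[
\gamma_n(0)\leq P''=q+\zeta_na\leq\frac{\zeta_n}{3}(q+3a)=\frac{\zeta_n}{3}P'.
\]
It follows that $\limsup_n(f(\xi_n)-\zeta_n)\leq0$. The same argument for $h^{-1}$ gives $\limsup_n(f^{-1}(\zeta_n)-\xi_n)\leq0$. As $f$ is increasing and uniformly continuous on bounded sets, $\zeta_n-f(\xi_n)\to0$.
\end{proof}

All the fans $X_\xi$ lie in the compact space $(B\times[0,\infty]^\omega)/\{s_0=\infty\}$. The set $\{\la\xi,x\ra\colon x\in X_\xi\}$ is closed, so $\xi\mapsto X_\xi$ is a Borel map.

\begin{thm}\label{thm:wild}
The spaces $X_\xi$, $\xi\in[5,6]^\omega$, form a Borel family of non-smooth fans of homogeneity degree $3$ with endpoint set homeomorphic to $\Ec$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item the family contains $\mathfrak c$ pairwise non-homeomorphic fans; and
\item it is not classifiable by countable structures. That is, no Borel map assigns to each $\xi$ a countable structure $\mathcal A_\xi$ so that $X_\xi\approx X_\zeta$ if and only if $\mathcal A_\xi\cong\mathcal A_\zeta$.
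\end{enumerate}
\end{thm}

\begin{proof}
Only (1) and (2) remain to be proved. Let $\xi,\zeta\in\{5,6\}^\omega$ each take both values infinitely often. If $X_\xi\approx X_\zeta$, then the map $f$ of Proposition \ref{prop:invariant} fixes $5$ and $6$, so $\xi$ and $\zeta$ eventually agree. This gives (1).

For (2), suppose such a map exists. Identify $\mathbb R^\omega$ with $(5,6)^\omega$ by applying a Lipschitz homeomorphism $\mathbb R\to(5,6)$ in each coordinate. By Lemma \ref{lemma:scaling}, points of $\mathbb R^\omega$ whose difference is in $\ell^1$ give homeomorphic fans. By Hjorth's theorem there is $\xi$ such that $X_\zeta\approx X_\xi$ for a comeager set of $\zeta\in(5,6)^\omega$. Fix an infinite set $N\subseteq\omega$ along which $\xi$ converges in $[5,6]$. By Proposition \ref{prop:invariant}, each such $\zeta$ converges along $N$. This is a contradiction, because the sequences that converge along $N$ form a meager set.
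\end{proof}

Since the list in \cite{a-h-pj} cannot be extended to all fans, it is natural to try smaller classes.

\begin{ques}
Is every planar fan of homogeneity degree $3$ smooth?
\end{ques}

\section{Fans of homogeneity degree 4}\label{sec:four}

In Section \ref{sec:three} we moved points along a leg by the maps $s\mapsto\lambda s$. We now show that a non-smooth fan with few orbits always has exactly this group of motions on a leg.

\begin{thm}\label{thm:translations}
Let $X$ be a non-smooth fan of homogeneity degree at most $4$, and let $pe$ be a leg of $X$. Let $\Gamma$ be the group of restrictions to $pe\smallsetminus\{p,e\}$ of the homeomorphisms of $X$ that fix $e$. Then $\Gamma$ is topologically conjugate to the group of all translations of $\mathbb R$. In particular, $X$ has homogeneity degree $3$.
\end{thm}

\begin{proof}
By Observation \ref{obs:count}, $E(X)$ is an orbit, so the choice of the leg does not matter. The ordinary points form one or two orbits, and their traces on $pe$ are the orbits of $\Gamma$. A point fixed by all of $\Gamma$ would give $\Gamma$ at least three orbits. Hence each orbit of $\Gamma$ accumulates at both $p$ and $e$.

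Suppose some orbit of $\Gamma$ is not dense. Its closure in $pe\smallsetminus\{p,e\}$ is invariant, so the orbit is closed there. It contains both ends of a complementary interval, and therefore each of its points is isolated on both sides. So we are in one of two cases.
\begin{itemize}
\item \emph{The dense case:} every orbit of $\Gamma$ is dense in $pe$.
\item \emph{The discrete case:} up to an increasing homeomorphism, the orbits of $\Gamma$ are $\mathbb Z$ and $\mathbb R\smallsetminus\mathbb Z$.
\end{itemize}

Let $\lt$ be the closure of the relation $\leq$ in $X\times X$. It is invariant under $\Hom(X)$. By Lemma \ref{lemma:lsc},
\begin{equation}\label{eq:between}
b\lt a\ \text{ and }\ y\in ba\quad\text{imply}\quad b\lt y.
\end{equation}
Let $S$ be the set of points of continuity of $x\mapsto px$. By Lemma \ref{lemma:lsc} this map is lower semi-continuous, and $a\in S$ if and only if $b\lt a$ implies $b\leq a$. The set $S$ is invariant, and it is comeager by Fort's theorem. As $X$ is not smooth, there are points with $b\lt a$ and $b\not\leq a$. The arc $ba$ then contains an interval of points below $b$. So by \eqref{eq:between}, \emph{some arc is disjoint from $S$}.

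\begin{claim}\label{claim:comeager}
$E(X)$ is comeager in $X$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:comeager}]
Otherwise some orbit $M$ of ordinary points is non-meager. Then $M\subseteq S$, so $M$ misses an arc. Hence we are in the discrete case, and $M$ corresponds to $\mathbb Z$.

Being analytic, $M$ is comeager in a neighborhood of some $x\in M$. Let $x^+$ be the next point of $M$ above $x$. Choose $\varepsilon>0$ so that $2\varepsilon$ is less than each of the following distances: from $x$ to $(M\cap L(x))\smallsetminus\{x\}$, from $x^+$ to $px$, and from $p$ to $xx^+$. Call $h\in\Hom(X)$ \emph{small} if it moves every point by less than $\varepsilon$. By the Effros theorem, $x$ has an open neighborhood $U$ inside its $\varepsilon$-ball such that $M$ is comeager in $U$ and each point of $M\cap U$ is $h(x)$ for a small $h$. We note two consequences.
\begin{enumerate}[label=(\alph*)]
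\item No leg contains two points of $M\cap U$. Indeed, if $h$ is small and $y\in M\cap U$ lies on the leg of $h(x)$, then $h^{-1}(y)\in M\cap L(x)$ is within $2\varepsilon$ of $x$, so it equals $x$.
\item For every $y\in U$, the arc $py$ lies in the closed $\varepsilon$-neighborhood of $px$. This is clear for $y\in M$, and follows for all $y$ from Lemma \ref{lemma:lsc}.
\end{enumerate}

Let $R=\{\la y,y'\ra\in U^2\colon y<y'\}$, and let $Z$ be its closure in the complement of the diagonal in $U^2$. Then $Z$ is non-empty and locally compact. We show that each coordinate projection takes a non-empty open set $W\subseteq Z$ to a somewhere dense subset of $U$. Choose $\la y,y'\ra\in W\cap R$. By Lemma \ref{lemma:lsc}, the second projection of $W$ contains a neighborhood of $y'$.

For the first projection, let $y_n\to y$ with $y_n\in M\cap U$. Write $y_n=h_n(x)$ with $h_n$ small, put $z_n=h_n(x^+)$, and pass to a subsequence so that $z_n\to z$. By Lemma \ref{lemma:lsc}, $yz$ lies within $\varepsilon$ of $xx^+$. So it misses $p$, and $z\in L(y)$. By (b), $z\notin py'$. Hence $y<y'<z$, and Lemma \ref{lemma:lsc} gives $y_n'\in y_nz_n$ with $y_n'\to y'$. Then $\la y_n,y_n'\ra\in W$ for large $n$. It follows that the first projection of $W$ contains all points of $M$ near $y$.

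Thus the preimage of a meager set under either projection is meager in $Z$. So there is $\la y,y'\ra\in Z$ with $y,y'\in M$. Since $y\lt y'$ and $y'\in S$, we get $y<y'$, contrary to (a).
\end{proof}

In particular, $E(X)$ is dense, and the Effros theorem applies to it.

\begin{claim}\label{claim:return}
If $x\lt p$, then $x=p$. If $f\in E(X)$ and $f\lt x$, then $x=f$. The map $x\mapsto L(x)$ is upper semi-continuous on $X\smallsetminus\{p\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:return}]
First suppose that $f\lt p$ for one endpoint $f$, and hence for all of them. Take $u\leq v$ with $u$ close to $e$ and $v$ close to $p$, and let $f=e(v)$. Choose $b_n\leq a_n$ with $b_n\to f$ and $a_n\to p$. Lemma \ref{lemma:lsc} provides points $v_n\in pb_n$, $u_n\in pv_n$ and $w_n\in b_na_n$ that tend to $v$, $u$ and $u$, respectively. Note that $u_n\leq v_n\leq w_n$.

So there are increasing triples arbitrarily close to $\la e,p,e\ra$. By the density of $E(X)$ and two more applications of Lemma \ref{lemma:lsc}, we may take their last terms to be endpoints. By the Effros theorem, homeomorphisms tending to the identity carry these triples into $pe$. This is absurd, since the order on $pe$ is closed. Hence $f\lt p$ holds for no endpoint $f$.

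Now recall that each orbit of ordinary points accumulates at both ends of every leg, and that $\lt$ is closed and invariant. If $x\lt p$ with $x\neq p$, it follows that $e(x)\lt p$, which is impossible. Suppose $f\lt x$, where $f\in E(X)$ and $x\neq f$. If $x\in pf$, we get $f\lt p$ in the same way. If $x\notin pf$, we get it from \eqref{eq:between}. This proves the first two assertions.

Finally, let $x_n\to x\neq p$ and $x_n'\to x'$, where $x_n'\in L(x_n)$. Then $x\lt x'$ or $x'\lt x$. If $x'\notin L(x)$, then $x'\neq p$ and $p\in xx'$, so \eqref{eq:between} contradicts the first assertion.
\end{proof}

\begin{claim}\label{claim:unit}
There are an invariant set $M$ of ordinary points and a map $\nu\colon M\to M$, commuting with $\Hom(X)$, with the following property. Each leg $L$ can be identified with $[-\infty,\infty]$, with $p=-\infty$, so that $\nu(t)=t+1$ on $M\cap L$. Here $M\cap L=\mathbb Z$ in the discrete case and $M\cap L=\mathbb R$ in the dense case.
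\end{claim}

\begin{proof}[Proof of Claim \ref{claim:unit}]
In the discrete case, take the successor map on the discrete orbit. In the dense case, let $M$ be the set of all ordinary points. For $a\in M$, the closed set $\{b\colon b\lt a\}$ lies in $L(a)\smallsetminus\{e(a)\}$ by Claim \ref{claim:return}. Let $\nu(a)$ be its largest point. Every orbit of ordinary points meets the arc that misses $S$, so $S\cap M=\emptyset$. Thus $\nu(a)>a$ for all $a\in M$.

On the interior of a leg, $\nu$ is non-decreasing by \eqref{eq:between}. Its range is invariant and hence dense, so $\nu$ is continuous and onto. The set where it is locally constant is open and invariant, and it is not the whole interior of the leg. As all orbits are dense, this set is empty. So $\nu$ is an increasing homeomorphism with $\nu(a)>a$, and it is conjugate to $t\mapsto t+1$.
\end{proof}

Let $Q$ be the closure of $\{\la x,\nu(x),e(x)\ra\colon x\in M\}$ in $X^3$. This set is invariant under $\Hom(X)$.

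\begin{claim}\label{claim:Q}
\
\begin{enumerate}[label=(\roman*)]
\item If $\la a,b,f\ra\in Q$ and $f\in E(X)$, then either $a=b\in\{p,f\}$, or $a\in M\cap pf$ and $b=\nu(a)$.
\item There is $y\in M$ such that $\la y,\nu(y),z\ra\in Q$ only for $z=e(y)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:Q}]
For (i), let $\la x_n,\nu(x_n),e(x_n)\ra\to\la a,b,f\ra$. Choose $h_n\to\id$ with $h_n(f)=e(x_n)$. The points $h_n^{-1}(x_n)\in M\cap pf$ tend to $a$, and their images under $\nu$ tend to $b$. Now apply Claim \ref{claim:unit}.

For (ii), let $Z$ be the set of pairs $\la a,b\ra$ such that $a\neq p$, $a\neq b$ and $\la a,b,z\ra\in Q$ for some $z$. It is non-empty and locally compact. By Claim \ref{claim:return} and Fort's theorem, the map $\la a,b\ra\mapsto L(a)$ on $Z$ has a point of continuity $\la y,y'\ra$.

Let $\la y,y',z\ra\in Q$ be the limit of triples $\la x_n,\nu(x_n),e(x_n)\ra$. Then $L(x_n)\to L(y)$, so $e(y)$ is a limit of points of $L(x_n)$. Hence $e(y)\lt z$, and $z=e(y)$ by Claim \ref{claim:return}. Since some such $z$ exists, (i) gives $y\in M$ and $y'=\nu(y)$.
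\end{proof}

Take $y$ as in (ii). We may assume that $e=e(y)$. Identify $pe$ with $[-\infty,\infty]$ as in Claim \ref{claim:unit}, with $y=0$. For all large integers $k$ we now find real numbers $a_k\to0$ and $b_k\to1$ such that
\[
\la a_k,b_k,k\ra\in Q,\qquad\text{with }a_k=0\text{ in the dense case.}
\]
Choose endpoints $f_n$ of $X$ converging to the point $k$ of $pe$.
\begin{itemize}
\item In the dense case, Lemma \ref{lemma:lsc} gives ordinary points $x_n\in pf_n$ with $x_n\to0$. Let $b_k$ be a cluster point of $\nu(x_n)$. It lies on $pe$ by Claim \ref{claim:return}, and $b_k\to1$ by Claim \ref{claim:Q}(i).
\item In the discrete case, the Effros theorem lets us write $f_n=h_n(e)$ for large $n$, where $h_n$ is within $\varepsilon_k$ of the identity and $\varepsilon_k\to0$ as $k\to\infty$. Let $\la a_k,b_k\ra$ be a cluster point of $\la h_n(0),h_n(1)\ra$. Both coordinates lie on $pe$ by Claim \ref{claim:return}.
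\end{itemize}
By Claim \ref{claim:Q}(ii), $\la a_k,b_k\ra\neq\la0,1\ra$.

Consider the discrete case. For large $k$, one of $a_k,b_k$ belongs to $(-1,2)\smallsetminus\mathbb Z$. Choose $g_k\in\Gamma$ taking it to $\frac12$. Then $g_k$ shifts $\mathbb Z$ by at most $1$, so it moves every real number by at most $2$. The triples $\la g_k(a_k),g_k(b_k),g_k(k)\ra\in Q$ therefore have a cluster point $\la a,b,e\ra$ with $\frac12\in\{a,b\}$. This contradicts Claim \ref{claim:Q}(i).

So we are in the dense case, and $\Gamma$ commutes with $t\mapsto t+1$. We show that $\Gamma$ acts freely. Suppose $\gamma\in\Gamma\smallsetminus\{\id\}$ has a fixed point. Its fixed set is periodic, so it has a bounded complementary interval $(c,d)$. Replacing $\gamma$ by its inverse if necessary, assume that $\gamma(t)>t$ on $(c,d)$.

For large $k$, the open interval $J_k$ between $1$ and $b_k$ is non-empty and has length less than $1$. Since the orbit of $c$ is dense, some $\beta\in\Gamma$ satisfies $c\in\beta[J_k]$. For large enough $m$, the element $g_k=\gamma^m\beta$ maps $J_k$ onto an interval containing $[c,\frac{c+d}2]$. This interval still has length less than $1$, because $g_k$ commutes with $t\mapsto t+1$. Thus the numbers $g_k(0)=g_k(1)-1$ and $g_k(b_k)$ are bounded, and $g_k(k)=g_k(0)+k$ tends to $e$. The triples $\la g_k(0),g_k(b_k),g_k(k)\ra\in Q$ then have a cluster point $\la a,b,e\ra$ with $a,b\in\mathbb R$ and $|b-a-1|\geq\frac{d-c}2$. Again this contradicts Claim \ref{claim:Q}(i).

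By H\"older's theorem, $\Gamma$ is conjugate to the group of translations by the elements of a subgroup $G$ of $\mathbb R$. Its orbits correspond to the cosets of $G$, so $G$ has index at most $2$. Since $\mathbb R$ is divisible, $G=\mathbb R$.
\end{proof}

\begin{coro}\label{coro:four}
No fan has homogeneity degree $4$. A natural number $n$ is the homogeneity degree of a fan if and only if $n=3$ or $n\geq5$.
\end{coro}

\begin{proof}
Degree $4$ is excluded for smooth fans by \cite[Theorem 4.1]{a-h-pj}, and for all other fans by Theorem \ref{thm:translations}. The rest follows from Observation \ref{obs:count}, Theorem \ref{thm:three} and the examples in \cite{b-gr}.
\end{proof}

\end{document}
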